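\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{stmt}[1]{\head{#1}\em}{\par\medskip}
\newcommand{\pf}{\par\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Travel Time and Unknown Interfaces.\\
Uniqueness from a single measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an inclusion with $C^2$ boundary in a heat conductor of any
dimension, together with its conductivity, is determined by one set of
temperature and heat flux. The data are taken on an arbitrary open part of the
boundary during an arbitrarily short time. The flux may be any nonzero function
which is nonnegative or is a product of a function of time and a function of
space. No convexity or topological condition is imposed on the inclusion, and
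the result extends to piecewise analytic conductivities with unknown disjoint
interfaces. Such media are also determined by one wave, or by the scattering
amplitude for one incident direction on an interval of wave numbers. The proof
follows a virtual signal up to its first contact with the set where two media
differ.

\noindent AMS: 35R30, 80A23, 35P25
\end{abstract}

\section{Introduction}

We begin with the problem. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded
domain with connected Lipschitz boundary. Let $D\Subset\Omega$ be open and set
$\gamma=1+(k-1)\chi_D$, where $0<k\ne1$. Let $u$ solve
\[
\begin{gathered}
u_t=\nabla\cdot\gamma\nabla u\ \text{ in }\Omega\times\,]0,T[,\\
\gamma\partial_\nu u=f\ \text{ on }\partial\Omega\times\,]0,T[,\qquad
u(x,0)=0\ \text{ in }\Omega .
\end{gathered}
\]
Does a {\it single set} of boundary values of $u$ and $f$ determine $D$ and $k$?

This is the time dependent version of the inverse conductivity problem with one
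measurement. For the stationary version, uniqueness is known in special classes
such as convex polyhedra \cite{FI}. For the heat equation, Elayyan and Isakov
\cite{EI} proved uniqueness from infinitely many measurements. With one
measurement, Bellout \cite{B} obtained a local stability result, and Ikehata
and Kawashita \cite{IK} extracted the distance from $\partial\Omega$ to $D$.
Regular coefficients can be recovered from one specially designed input which
encodes infinitely many experiments \cite{KLLY}. That method does not apply to
a given flux such as $f=1$. The recently announced solution of the smooth
anisotropic Calder\'on problem \cite{O} also uses infinitely many
measurements. To our knowledge, uniqueness for a general smooth inclusion has
remained open even for $f=1$ and known $k$.

For waves the situation is similar. Piecewise smooth speeds have been
reconstructed from infinitely many measurements \cite{CHKU}, and a jump of
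impedance without a change of speed is treated in \cite{R}. One incident wave
determines convex polygonal penetrable scatterers \cite{HSV}. In fixed angle
scattering, two opposite plane waves determine a smooth potential \cite{RS},
and finitely many waves determine smooth leading coefficients under geometric
conditions \cite{ORS}.

Our starting point is an idea of Ikehata \cite{I2}. In one space dimension he
takes the Laplace transform of the temperature over the finite interval
$]0,T[$ and shows that an exponential rate in the large parameter is the
{\it travel time of a virtual signal} reflected at the unknown interface. Two
difficulties appear when one wants a whole inclusion in several dimensions.

The first is that the earliest echo sees only the nearest point of $D$. We
therefore attach an arrival time to every interior point, and we compare two
media at the moment when the signal first meets the set where they differ.
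Before that moment it may have crossed many interfaces.

The second is that the difference of the two conductivities can change sign in
every neighbourhood of the point of contact. We show that only two
configurations can occur there. In one, the incidence is almost normal, and a
reflection is produced at a nearby point where the difference has a sign. In
the other, the media differ only in thin layers and the solutions agree on both
sides of these layers. Then the two signs can be separated.

Several tools are borrowed. The identity (\ref{id}) is a local form of the one
behind the inequalities of Kang--Seo--Sheen \cite{KSS} and Ikehata \cite{I1}.
Lemma 3.1 uses Agmon's method \cite{A}, and Lemma 6.2 uses the logarithmic
limit familiar from Varadhan \cite{V}. Hardy weights for a degenerate contrast
occur in the theory of transmission eigenvalues, for example in \cite{SS}.
Piecewise analytic conductivities were first treated, with infinitely many
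stationary measurements, by Kohn and Vogelius \cite{KV}.

\head{Remark 1.1.} All solutions are weak solutions. We use freely the energy
estimate, the maximum principle, local boundedness and Harnack's inequality for
equations in divergence form. We do not treat heat fluxes which change sign and
are not products, and we make no claim about the stationary problem.

\section{Statement of the results}

\head{Definition 2.1.} A function $a$ on $\Omega$ is {\it admissible} if there
is a compact embedded $C^2$ hypersurface $S\subset\Omega$ without boundary,
possibly empty or disconnected, such that:

$\bullet$ on each component of $\Omega\setminus S$, $a$ is the restriction of a
positive real analytic function defined near the closure of that component;

$\bullet$ the two one-sided limits of $a$ are different at every point of $S$.

\medskip
Throughout the paper we fix one of the two models
\[
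\text{(I)}\quad(\rho,\gamma)=(1,a),\qquad\qquad
\text{(II)}\quad(\rho,\gamma)=(a,1).
\]
We consider two admissible functions $a_1,a_2$ {\it which agree near}
$\partial\Omega$, and write $S_j,\rho_j,\gamma_j$ for the associated objects.
Let $\Gamma$ be a nonempty open subset of $\partial\Omega$.

\head{2.1. One heat flux}

Let $T>0$ and $0\ne f_j\in L^2(\partial\Omega\times\,]0,T[)$. Let $u_j$ be the
real valued solution of
\begin{equation}\label{heat}
\rho_j\partial_tu_j=\nabla\cdot\gamma_j\nabla u_j
\ \text{ in }\Omega\times\,]0,T[,\qquad
\gamma_j\partial_\nu u_j=f_j,\qquad u_j(\cdot,0)=0 .
\end{equation}

\head{Inverse Problem A.} Determine $a$ from one set of temperature and flux
on $\Gamma\times\,]0,T[$.

\begin{stmt}{Theorem 2.1.}
Assume one of the following:

{\rm(a)} $f_1\ge0$ and $f_2\ge0$;

{\rm(b)} $f_j(x,t)=g(t)h_j(x)$ for $j=1,2$.

\noindent If $f_1=f_2$ and $u_1=u_2$ on $\Gamma\times\,]0,T[$, then $a_1=a_2$.
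\end{stmt}

In particular, one such measurement determines $k$ and an arbitrary open set
$D\Subset\Omega$ with $C^2$ boundary. Neither $D$ nor its complement has to be
connected, and the flux need not be known outside $\Gamma$.

\head{2.2. One wave}

By a {\it wave} we mean a real solution $v$ of
$\rho v_{tt}=\nabla\cdot\gamma\nabla v$ in $\Omega\times\R$ such that $v=0$ for
$t<0$ and $e^{-Ct}v\in L^2(\R;H^1(\Omega))$ for some $C$. No boundary condition
is imposed.

\head{Inverse Problem B.} Determine $a$ from the Cauchy data of one wave.

\begin{stmt}{Theorem 2.2.}
Let $v_j$ be a wave for $a_j$, and let $v_1\ne0$. If $v_1$ and $v_2$ have the
same Cauchy data on $\Gamma\times\R$, then $a_1=a_2$.
\end{stmt}

\head{2.3. One incident direction}

Let $\Omega$ be a ball and $a_j=1$ near $\partial\Omega$. Extend $a_j$ by $1$
to $\R^n$ and fix a unit vector $e$. For a wave number $k>0$, consider the
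solution of $\nabla\cdot\gamma_j\nabla u+k^2\rho_ju=0$ for which
$u-e^{ikx\cdot e}$ is outgoing. Let $u_j^\infty(\hat x,k)$ be its far field
pattern.

\head{Inverse Problem C.} Determine $a$ from the far field patterns for the
single direction $e$.

\begin{stmt}{Theorem 2.3.}
If $u_1^\infty=u_2^\infty$ on a nonempty open subset of
$\mathbb S^{n-1}\times\,]0,\infty[$, then $a_1=a_2$.
\end{stmt}

\head{2.4. Virtual signals}

The three theorems come from one statement. Let $\tau$ run through an unbounded
subset of $[1,\infty[$. A family $r=r(x,\tau)$ is {\it negligible} if
$\|r\|_{L^2(U)}=O(e^{-s\tau})$ for every $s$ and every $U\Subset\Omega$. The
{\it arrival time} of a family $w=w(x,\tau)$ is
\[
\psi(x)=\sup\{s:\ \|w\|_{L^2(U)}=O(e^{-s\tau})
\text{ for some neighbourhood $U$ of $x$}\}.
\]
Set $\sigma=\sqrt{\rho/\gamma}$. Geodesics and their lengths refer to the
metric $\sigma^2dx^2$.

\head{Definition 2.2.} A family of real functions
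$w\in H^1_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ is a {\it signal}
for $a$ if:

(S1) $r=\nabla\cdot\gamma\nabla w-\tau^2\rho w$ is negligible;

(S2) $\psi$ is finite and continuous in $\Omega$, and in $\Omega\setminus S$ it
is locally Lipschitz with $|\nabla\psi|\le\sigma$ a.e.

\medskip
Let $\mathcal D$ be the closure of
$\{x\in\Omega\setminus(S_1\cup S_2):a_1(x)\ne a_2(x)\}$. Let $G$ be the
component of $\Omega\setminus\mathcal D$ which contains all points of $\Omega$
near $\partial\Omega$.

\begin{stmt}{Theorem 2.4.}
Let $w_j$ be a signal for $a_j$, $j=1,2$, with the same set of parameters
$\tau$. If $w_1=w_2$ in $G$, then $a_1=a_2$.
\end{stmt}

\section{Proof of Theorem 2.4. Part 1. Rays and an energy identity}

A quantity is called {\it exponentially small} if it is $O(e^{-c\tau})$ for
some $c>0$. Let $w$ be a signal, let $L\subset\Omega$ be compact and let
$\varphi$ be continuous. Caccioppoli's inequality and a finite covering give
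\begin{equation}\label{small}
\varphi<\psi\text{ on }L\quad\Longrightarrow\quad
\|e^{\tau\varphi}(|w|+|\nabla w|)\|_{L^2(L)}\text{ is exponentially small.}
\end{equation}
Fix a constant $\sigma_*>0$ which is a lower bound for $\sigma_1$ and
$\sigma_2$.

\begin{stmt}{Lemma 3.1.}
Let $\psi$ be the arrival time of a signal for $a=a_1$ or $a_2$.

{\rm(1)} For $x\in\Omega$ and small $s>0$ there is $y$ with $|y-x|=s$ and
$\psi(y)\le\psi(x)-\sigma_*s$.

{\rm(2)} From each $x\in\Omega\setminus S$ there starts a unit speed geodesic
$c$ such that $\psi(c(s))=\psi(x)-s$ until $c$ reaches $S\cup\partial\Omega$.
\end{stmt}

We call $c$ a {\it backward ray}.

\pf
We first prove a comparison principle. Let $U\Subset\Omega$ be open and let
$\varphi$ be Lipschitz on $\overline U$, with $|\nabla\varphi|\le\sigma$ in $U$
and $\varphi\le\psi$ on $\partial U$. We claim that $\varphi\le\psi$ in $U$.

For a suitable $C$ and all small $\epsilon>0$, the function
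$\varphi_\epsilon=(1-\epsilon)\varphi-C\epsilon$ is less than $\psi$ near
$\partial U$. Take $\chi\in C_0^\infty(U)$, equal to $1$ near a given point of
$U$, with $\varphi_\epsilon<\psi$ on the support of $\nabla\chi$. Set
$\zeta=\chi e^{\tau\varphi_\epsilon}$. Testing (S1) with $\zeta^2w$ gives
\[
\int\gamma|\nabla(\zeta w)|^2
+\int(\tau^2\rho\zeta^2-\gamma|\nabla\zeta|^2)w^2=-\int r\zeta^2w .
\]
Since $\gamma|\nabla\varphi_\epsilon|^2\le(1-\epsilon)^2\rho$, this and
(\ref{small}) yield $\|\zeta w\|_{L^2}=O(1)$. Thus $\varphi_\epsilon\le\psi$ at
the given point, and the claim follows.

For (1), let $U$ be the Euclidean ball of radius $s$ about $x$ and take
$\varphi(y)=\min_{\partial U}\psi+\sigma_*(s-|y-x|)$.

For (2), use a small geodesic ball and the geodesic distance in the same way.
We get $y$ at distance $s$ from $x$ with $\psi(y)\le\psi(x)-s$. By (S2),
$\psi$ decreases at unit rate along the geodesic from $x$ to $y$. Repeat the
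construction from $y$. The resulting curve has no corner, since a short cut
would contradict (S2). The step can be kept bounded below on compact subsets of
$\Omega\setminus S$.
\qed

For two signals set
\[
z=w_1-w_2,\qquad J_j=\gamma_j\nabla w_j,\qquad F=J_1-J_2,\qquad
X=zJ_1-w_2F .
\]
Then $X\in L^2_{\rm loc}$. From $\nabla\cdot J_j=\tau^2\rho_jw_j+r_j$ and the
product rule we obtain
\begin{equation}\label{id}
\begin{gathered}
\nabla\cdot X=P+zr_1-w_2(r_1-r_2),\\
P=\Big(\frac1{\gamma_1}-\frac1{\gamma_2}\Big)|J_1|^2+\frac{|F|^2}{\gamma_2}
+\tau^2\rho_1z^2+\tau^2(\rho_2-\rho_1)w_2^2 .
\end{gathered}
\end{equation}
Both $X$ and $P$ vanish on every open set where $a_1=a_2$ and $w_1=w_2$. Where
$a_1\le a_2$, we have
\begin{equation}\label{pos}
P\ge c(a_2-a_1)|\nabla w_1|^2\ \text{ in model (I)},\qquad
P\ge\tau^2(a_2-a_1)w_2^2\ \text{ in model (II)},
\end{equation}
with $c>0$ depending only on the upper and lower bounds of $a_1,a_2$.

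\section{Proof of Theorem 2.4. Part 2. Reflection at almost normal incidence}

\begin{stmt}{Proposition 4.1.}
Given $m_0$, there is $\epsilon>0$, depending only on $n$, $m_0$ and the upper
and lower bounds of $a_1,a_2$, with the following property. Let $Z$ be a $C^2$
hypersurface through $q\in\Omega$ which divides a neighbourhood of $q$ into two
sides. Let $E$ be one side and let $d$ be the distance to $Z$. Then the
following conditions cannot hold together:

{\rm(i)} $a_1=a_2$ and $w_1=w_2$ on the other side;

{\rm(ii)} $a_1,a_2$ are uniformly continuous on $E$, and
$(a_2-a_1)/d^m\to\beta\ne0$ as $x\to q$ in $E$, for an integer
$0\le m\le m_0$;

{\rm(iii)} $\psi_j(x)\ge\psi_j(q)-\epsilon|x-q|$ on $E$ for $j=1,2$.
\end{stmt}

It is essential that $\epsilon$ does not depend on $\beta$. We need the
following estimate.

\begin{stmt}{Lemma 4.2.}
Let $Y\in H^1(\R^n)$, $H\in L^2(\R^n)^n$ and $H_0\in L^2(\R^n)$ vanish for
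$y_n<0$. Suppose that $\Delta Y-\tau^2Y=\nabla\cdot H+\tau H_0$ in $\R^n$, with
$\tau>0$. Let $\omega=(y_n+\delta)^{-m}$, $\delta>0$. Then
\[
\int_{y_n>0}\omega\Big(|\nabla Y|^2+\tau^2Y^2+\frac{Y^2}{y_n^2}\Big)
\le C_m\int_{y_n>0}\omega(|H|^2+H_0^2).
\]
\end{stmt}

\pf
Take the Fourier transform in $y'$. Write $s=y_n$ and
$\lambda=(|\xi|^2+\tau^2)^{1/2}$, and let $\|\cdot\|$ be the norm of
$L^2(]0,\infty[,\omega\,ds)$. The transform $y(s)$ of $Y$ satisfies
\[
y''-\lambda^2y=p_1'+\lambda p_0\ \text{ on }\R,\qquad
|p_0|,|p_1|\le|\hat H|+|\hat H_0| .
\]
Set $b=y'-\lambda y$. Then $(b-p_1)'+\lambda(b-p_1)=\lambda(p_0-p_1)$. All
these functions vanish for $s<0$, so
\[
(b-p_1)(s)=\int_0^s\lambda e^{-\lambda(s-s')}(p_0-p_1)(s')\,ds' .
\]
Since $\omega$ is nonincreasing, Young's inequality gives
$\|b\|\le\|p_0\|+2\|p_1\|$.

Multiply $y'-\lambda y=b$ by $\omega\bar y$ and integrate. Using $y(0)=0$ and
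$|\omega'|\le m\omega/s$, we get
\[
\lambda\|y\|^2\le\|y\|\,\|b\|+\frac m2\int_0^\infty\frac{\omega|y|^2}{s}\,ds .
\]
The part $s>m/\lambda$ of the last term is at most $\lambda\|y\|^2/2$. For
$s<m/\lambda$, solving the equation from $s=0$ gives
$\omega|y|^2\le e^{2m}s\|b\|^2$. Hence $\lambda\|y\|+\|y'\|\le C_m\|b\|$.
Finally $\sqrt\omega\,|y|\le\int_0^s\sqrt\omega\,|y'|$, so Hardy's inequality
gives $\|y/s\|\le2\|y'\|$. Integration in $\xi$ completes the proof.
\qed

\noindent{\it Proof of Proposition 4.1.}
Assume (i)--(iii). Exchanging the indices if necessary, we take $\beta>0$. By
(i) and continuity, $\psi_1(q)=\psi_2(q)$. Choose coordinates in which $q=0$,
$Z=\{x_n=h(x')\}$, $\nabla h(0)=0$ and $E$ lies above $Z$. We may replace $d$
by $x_n-h(x')$. We work in a small ball about $q$ in which
$\mu/2\le a_2-a_1\le2\mu$ on $E$, where $\mu=\beta d^m$. Let $\chi$ be a
cut-off supported in this ball and equal to $1$ near $q$. Set
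\[
\varphi=\psi_1(q)-2\epsilon|x-q|,\quad \zeta=\chi e^{\tau\varphi},\quad
\theta=\min(1,\tau d),\quad \omega=\frac1{\beta(d+e^{-\kappa\tau})^m}.
\]
By (iii), $\varphi\le\psi_j$ on $\overline E$, with strict inequality on the
support of $\nabla\chi$. By (\ref{small}) we can fix $\kappa>0$ so small that
all the integrals below which contain $\nabla\chi$ are exponentially small,
even with the factor $\omega$.

All integrals are over $E$. The letter $\mathcal R$ denotes exponentially small
quantities. Constants $C$ depend only on the quantities allowed for $\epsilon$.
For large $\tau$ we have $\omega\mu\le1$ and $\omega\ge1/C$. Define
\[
w=w_1,\ \ Q=\int\mu\zeta^2|\nabla w|^2\ \text{ in (I)};\qquad
w=w_2,\ \ Q=\tau^2\int\mu\zeta^2w^2\ \text{ in (II)}.
\]

{\it Step 1. Estimate of $z$.} In a full neighbourhood of $q$ we have
\[
\nabla\cdot\gamma_2\nabla z-\tau^2\rho_1z=\nabla\cdot H+\tau H_0,
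\]
where $H=(\gamma_2-\gamma_1)\nabla w_1$ and
$H_0=\tau(\rho_1-\rho_2)w_2+(r_1-r_2)/\tau$. The functions $z,H,H_0$ vanish
below $Z$, and $\int\omega\zeta^2(|H|^2+H_0^2)\le CQ+\mathcal R$. The function
$Y=\zeta z$ satisfies
\[
\nabla\cdot\gamma_2\nabla Y-\tau^2\rho_1Y
=\nabla\cdot(\zeta H+\gamma_2z\nabla\zeta)
+(\gamma_2\nabla z-H)\cdot\nabla\zeta+\tau\zeta H_0 .
\]
Pass to the variables $(x',d)$, freeze the coefficients at their limits at $q$
from $E$, and move the differences to the right hand side. Apply Lemma 4.2,
with $\tau$ multiplied by a constant. We have
$|\nabla\zeta|\le2\epsilon\tau\zeta+|\nabla\chi|e^{\tau\varphi}$. Hence the
right hand side of the resulting inequality is at most
\[
CQ+\mathcal R+C(\epsilon^2+o(1))\int\omega(|\nabla Y|^2+\tau^2Y^2),
\]
where $o(1)$ tends to zero with the radius of the ball. For small $\epsilon$
and a small ball the last term is absorbed. Since
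$\tau^2\theta^{-2}\le\tau^2+d^{-2}$, we obtain
\begin{equation}\label{ez}
\int\omega\zeta^2\big(|\nabla z|^2+\tau^2\theta^{-2}z^2+|H|^2\big)
\le CQ+\mathcal R .
\end{equation}

{\it Step 2. Estimate of $w$.} Test (S1) with $\mu\theta^2\zeta^2w$, which
belongs to $H_0^1(E)$. Since $|\nabla(\mu\theta^2)|\le C\tau\mu\theta$, we get
\[
\int\mu\theta^2\zeta^2(|\nabla w|^2+\tau^2w^2)
\le C\tau\int\mu\theta\zeta^2|w||\nabla w|+\mathcal R .
\]
In both models the Cauchy--Schwarz inequality now bounds the left hand side by
$CQ+\mathcal R$.

In model (I) we must still estimate $w$ for $d<1/\tau$. For $0<s<1<s'<2$, any
$v\in H^1(]0,2[)$ satisfies
$s^{m/2}|v(s)|\le|v(s')|+\int_0^2t^{m/2}|v'(t)|\,dt$. Square, integrate in
$s,s'$, rescale, and apply the result to $\zeta w$ on vertical lines. This
gives
\[
\tau^2\int_{d<1/\tau}\mu\zeta^2w^2
\le C\tau^2\int_{d>1/\tau}\mu\zeta^2w^2+C\int\mu|\nabla(\zeta w)|^2 .
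\]
The last term is at most
$CQ+C\epsilon^2\tau^2\int\mu\zeta^2w^2+\mathcal R$. Therefore, for small
$\epsilon$ and in both models,
\begin{equation}\label{ew}
\int\mu\zeta^2(\theta^2|\nabla w|^2+\tau^2w^2)\le CQ+\mathcal R .
\end{equation}
Here $\mu$ may be replaced by $\omega^{-1}$. For $m=0$ the two are equal. For
$m\ge1$ we have $\omega^{-1}\le C\mu+C\beta e^{-m\kappa\tau}$, while
$\int\zeta^2(w^2+|\nabla w|^2)=O(e^{c\tau})$ for every $c>0$ by (\ref{small}).

{\it Step 3. Conclusion.} Integrate (\ref{id}) against $\zeta^2$. By (i) and
(\ref{pos}),
\[
Q\le C\epsilon\tau\int\zeta^2|X|+\mathcal R .
\]
Since $F=\gamma_2\nabla z-H$, we have
$|X|\le C|z||\nabla w|+C(|w|+|z|)(|\nabla z|+|H|)$. Thus
\[
\tau|X|\le C\omega\big(|\nabla z|^2+\tau^2\theta^{-2}z^2+|H|^2\big)
+C\omega^{-1}\big(\theta^2|\nabla w|^2+\tau^2w^2\big).
\]
Now (\ref{ez}) and (\ref{ew}) give $Q\le C\epsilon Q+\mathcal R$. If
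$C\epsilon\le1/2$, then $Q$ is exponentially small, and so is
$\int\mu\zeta^2w^2$. Hence there is $c>0$ such that the arrival time of $w$ is
at least $\varphi+c$ at all points of $E$ near $q$. This contradicts its
continuity at $q$.
\qed

\section{Proof of Theorem 2.4. Part 3. The first contact}

Suppose that $\mathcal D\ne\emptyset$. The set $K=\Omega\setminus G$ is compact
and contains $\mathcal D$. We have
\[
\partial K\subset\mathcal D\cap(S_1\cup S_2).
\]
Indeed, $\partial K\subset\mathcal D$ because $G$ is a component of
$\Omega\setminus\mathcal D$. Near a point of $\partial K$ outside
$S_1\cup S_2$, the function $a_1-a_2$ would be analytic and zero on an open
set, so that point would not belong to $\mathcal D$.

On $\partial K$ we have $\psi_1=\psi_2$. By Lemma 3.1(1), neither function has
a local minimum in $\Omega$. Hence they have the same minimum $\psi_0$ on $K$,
and it is attained on the same nonempty compact set $M\subset\partial K$.

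\begin{stmt}{Lemma 5.1.}
Let $p\in M$. In suitable coordinates centred at $p$ there is a cylindrical
neighbourhood $V$ of $p$ in which $S_j=\{x_n=h_j(x')\}$, $j=1,2$, with
$h_j(0)=0$ and $\nabla h_j(0)=0$. Moreover, $G$ contains both
\[
W_-=V\cap\{x_n<\min(h_1,h_2)\}\quad\text{and}\quad
W_+=V\cap\{x_n>\max(h_1,h_2)\}.
\]
\end{stmt}

\pf
{\it Step 1. The cell from which the signal comes.} Let $V$ be a small
connected neighbourhood of $p$ which meets only those $S_j$ that contain $p$.
A {\it cell} is a subset of $V$ obtained by choosing one open side of each of
these surfaces. On every cell, $a_1$ and $a_2$ are restrictions of functions
analytic in $V$.

By Lemma 3.1(1) there are $y_i\to p$ with $\psi_1(y_i)<\psi_0$. They lie in
$G$. After perturbing them and passing to a subsequence, we may assume that
they lie in one cell $W$. Then $a_1=a_2$ on $W$ by analyticity. The jumps do
not vanish, so
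\begin{equation}\label{adj}
\text{a cell which differs from $W$ in exactly one choice of side lies in
$\mathcal D$.}
\end{equation}
Extend the common metric of $W$ analytically to $V$, and let $\ell$ be its
distance. Fix $s_0>0$ so small that the geodesic ball of radius $3s_0$ about
$p$ is relatively compact in $V$ and strongly convex. We use the following
observation.

\medskip
$(*)$ {\it Assume that $\partial W\cap V\subset K$. Let
$c:[0,s_0]\to\overline W$ be a unit speed geodesic with $c(0)=p$ and
$\psi_j(c(s_0))=\psi_0-s_0$. Then $W$ contains the open geodesic ball of radius
$s_0$ about $c(s_0)$.}

\medskip
Indeed, $c(s_0)\notin K$, so $c(s_0)\in W$. By (S2), a geodesic from $c(s_0)$
of length less than $s_0$ cannot reach $\partial W$, where $\psi_j\ge\psi_0$.
Note that this ball has a smooth boundary passing through $p$.

{\it Step 2. Exclusion of wedges and thin layers.} Suppose that $S_1$ and $S_2$
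are transversal at $p$, or that they are tangent at $p$ and $W$ lies between
them. In both cases (\ref{adj}) gives $\partial W\cap V\subset K$. Along the
backward rays from $y_i$ we have $\psi_1<\psi_0$. These rays therefore stay in
$W$ for the length $s_0$, and a subsequence converges to a geodesic as in
$(*)$. But a wedge of opening less than $\pi$ contains no smooth domain with
$p$ on its boundary, and neither does a layer between two surfaces tangent at
$p$. This is a contradiction.

Thus the surfaces through $p$ are graphs as in the statement. If there is only
one, we put $h_1=h_2$ for the moment. We may assume that $W=W_-$ and that the
slopes of the graphs are small. Since $W_-$ is connected and meets $G$, it lies
in $G$. If $W_+$ meets $G$, then it also lies in $G$, by analyticity and
connectedness. In that case both surfaces pass through $p$, by (\ref{adj}), and
the lemma is proved.

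Assume from now on that $W_+\cap G=\emptyset$. Put $h=\min(h_1,h_2)$ and
$Z=V\cap\{x_n=h\}$. By (\ref{adj}),
\[
K\cap V=V\cap\{x_n\ge h\},\qquad G\cap V=W .
\]
The ball in $(*)$ must be tangent to $\{x_n=0\}$ at $p$. Hence the only
possible geodesic in $(*)$ is the geodesic $c_0$ which starts vertically
downwards. We take $s_0$ so small that $c_0$ remains almost vertical.

{\it Step 3. The incidence is almost normal near $p$.} Let
$0<\epsilon<\sigma_*$. We claim that
\begin{equation}\label{normal}
\psi_j(x)\ge\psi_j(q)-\epsilon|x-q|,\qquad j=1,2,
\end{equation}
for all $x\in K$ and $q\in Z$ sufficiently close to $p$.

Fix $j$. As in Ekeland's variational principle, let $x^*$ minimize $\psi_j$ on
the compact set $\{y\in K:\psi_j(y)+\sigma_*|y-x|\le\psi_j(x)\}$. Since
$\sigma_*|x-x^*|\le\psi_j(x)-\psi_0$, we have $x^*\to p$ as $x\to p$. By the
triangle inequality, no $y\in K\setminus\{x^*\}$ satisfies
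\begin{equation}\label{desc}
\psi_j(y)+\sigma_*|y-x^*|\le\psi_j(x^*).
\end{equation}
Lemma 3.1(1) gives points different from $x^*$ which tend to $x^*$ and satisfy
(\ref{desc}). They lie in $W$. Along their backward rays, (\ref{desc}) persists
and $\psi_j<\psi_j(x^*)$. These rays therefore avoid $K$ and stay in $W$ for the
length $s_0$. It follows that $x^*\in Z$, and that there is a unit speed
geodesic $c$ in $\overline W$ from $x^*$ to a point $y^*=c(s_0)$ with
$\psi_j(y^*)=\psi_j(x^*)-s_0$.

As $x\to p$, every limit of the geodesics $c$ is as in $(*)$. Thus $c\to c_0$.
For $x$ and $q$ near $p$, the geodesic from $y^*$ to $q$ is therefore almost
vertical. The function $x_n-h(x')$ increases strictly along it, so it lies in
$W$ except for its end point. By (S2),
\[
\psi_j(q)\le\psi_j(x^*)+\ell(y^*,q)-\ell(y^*,x^*).
\]
Near $p$ the gradient of $\ell(y^*,\cdot)$ is arbitrarily close to a fixed
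vertical vector. Also $|q_n-x_n^*|=o(|q-x^*|)$, because both points lie on $Z$.
Hence, for $x,q$ close enough to $p$,
\[
\psi_j(q)\le\psi_j(x^*)+\epsilon|q-x^*|
\le\psi_j(x)-(\sigma_*-\epsilon)|x-x^*|+\epsilon|q-x| .
\]
This proves (\ref{normal}).

{\it Step 4. Choice of a reflecting point.} On the cells, $a_2-a_1$ is given by
finitely many functions analytic in $V$. Those which are not identically zero
vanish to order at most some $m_0$ at all points near $p$. Take $\epsilon$ from
Proposition 4.1, decreased if necessary so that $\epsilon<\sigma_*$.

Arbitrarily close to $p$ there is an open piece $Z'$ of $Z$ over which
$h_1-h_2$ is either nowhere zero or identically zero. This piece is $C^2$, and
a single cell lies directly above it. Let $b$ be the analytic function
representing $a_2-a_1$ on that cell. Since $Z'\subset\partial K\subset\mathcal
D$, we have $b\not\equiv0$.

Choose $q\in Z'$ at which the order of vanishing $m$ of $b$ is least. All
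derivatives of $b$ of order less than $m$ vanish on $Z'$. So the nonzero tensor
$\nabla^mb(q)$ vanishes whenever one of its arguments is tangent to $Z'$, and
therefore $\partial_n^mb(q)\ne0$. Taylor's formula in $x_n$ gives condition
(ii) of Proposition 4.1. Condition (i) holds because $W\subset G$, and (iii) is
(\ref{normal}). This contradiction proves the lemma.
\qed

We now finish the proof of Theorem 2.4. Let $N$ be the union of the
neighbourhoods $V$ given by Lemma 5.1, and set
\[
\Sigma=\{x\in N\setminus(S_1\cup S_2):a_1(x)<a_2(x)\}.
\]
Since $M\subset\mathcal D$, we may assume, after exchanging the indices, that
some $p\in M$ belongs to $\overline\Sigma$. We claim that for each $\tau$
\begin{equation}\label{split}
\nabla\cdot(\chi_\Sigma X)=\chi_\Sigma\nabla\cdot X\quad\text{in }N .
\end{equation}

It suffices to work in one $V$. The media agree on $W_-$ and on $W_+$, and
their common jump has a fixed sign. Thus $\Sigma\cap V$ is one of the two sets
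$\{h_1<x_n<h_2\}$ and $\{h_2<x_n<h_1\}$, say the first. Outside these two sets,
$X$ and $\nabla\cdot X$ vanish a.e. Put
\[
s=h_2-h_1,\qquad \eta_\delta(x')=\min(1,\max(s,0)/\delta),\qquad
\Sigma_\delta=\Sigma\cap V\cap\{s<\delta\}.
\]
For a cut-off $\chi(x')\ge0$ we have, because $s$ is $C^2$,
\[
\int_{\Sigma_\delta}\chi|\nabla\eta_\delta|^2dx
\le\int\chi\nabla s\cdot\nabla\eta_\delta\,dx'
=-\int\eta_\delta\nabla\cdot(\chi\nabla s)\,dx'\le C .
\]
The measure of $\Sigma_\delta$ tends to zero and $X\in L^2_{\rm loc}$. Hence
$X\cdot\nabla\eta_\delta\to0$ in $L^1_{\rm loc}(V)$. Letting $\delta\to0$ in
$\nabla\cdot(\eta_\delta X)=\eta_\delta\nabla\cdot X+X\cdot\nabla\eta_\delta$
proves (\ref{split}).

Take $0\le\chi\in C_0^\infty(N)$ equal to $1$ near $M$. There is $c>0$ such
that $\psi_1,\psi_2>\psi_0+c$ on $K\cap{\rm supp}\,\nabla\chi$. Since
$\Sigma\subset K$, it follows from (\ref{split}), (\ref{id}) and (\ref{small})
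that
\[
\int_\Sigma\chi P=O(e^{-2\tau(\psi_0+c)}).
\]
Choose a ball $B\Subset\Sigma$ so close to $p$ that $\chi=1$ and
$\psi_1,\psi_2<\psi_0+c$ on $B$. In model (II), (\ref{pos}) gives
$\|w_2\|_{L^2(B)}=O(e^{-\tau(\psi_0+c)})$. In model (I) it gives this bound for
$\nabla w_1$. Testing (S1) with $\eta^2w_1$, $\eta\in C_0^\infty(B)$, then
gives the same bound for $w_1$ on a smaller ball. In either case one of the
arrival times is at least $\psi_0+c$ at the centre of $B$. This is a
contradiction, and Theorem 2.4 is proved.
\qed

\section{Proof of Theorems 2.1, 2.2 and 2.3}

We use the following classical results.

$\bullet$ {\it Holmgren--John} (\cite{J}, \cite[Section 8.6]{H}). Let
$\rho,\gamma$ be positive and analytic in a connected open set $U$, and let
$B\subset U$ be open and nonempty. A solution of
$\nabla\cdot\gamma\nabla w=\lambda\rho w$ in $U$ which vanishes in $B$ is zero.
A solution of the heat equation in $U\times\,]0,T[$ which vanishes in
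$B\times\,]0,T[$ is zero. A solution of the wave equation in
$U\times\,]-\infty,s[$ which vanishes in $B\times\,]-\infty,s[$ vanishes for
$t<s-\ell(x,B)$, where $\ell$ is the geodesic distance within $U$.

$\bullet$ {\it Support and Laplace transform.} Let $v$ be Hilbert space valued
and zero for $t<0$, with $e^{-Ct}v\in L^2$. Then
$\int e^{-\tau t}v\,dt=O(e^{-s\tau})$ as $\tau\to\infty$ if and only if $v=0$
for $t<s$.

$\bullet$ {\it Titchmarsh's theorem.} If the convolution of two nonzero
functions in $L^1(]0,T[)$ vanishes on $]0,T[$, then the sum of the infima of
their supports is at least $T$.

\begin{stmt}{Lemma 6.1.}
The two continuation statements for the elliptic equation and the heat equation
remain true for admissible $a$ and connected open $U\subset\Omega$. A solution
of the wave equation in $U\times\R$ which vanishes in $B\times\R$ is also zero.
\end{stmt}

\pf
Only the crossing of $S$ needs comment. Suppose that a solution vanishes on one
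side of $S$ near a point. Then the coefficients on that side do not enter the
weak formulation. Hence the solution satisfies, in a full neighbourhood, the
equation whose coefficients are the analytic extensions from the other side.
\qed

If two solutions, one for each medium, have the same Cauchy data on $\Gamma$,
then their difference extends by zero across $\Gamma$ as a solution. By Lemma
6.1 they agree in $G$.

\begin{stmt}{Lemma 6.2.}
Let $w\ge0$ solve $\nabla\cdot\gamma\nabla w=\tau^2\rho w$ in $\Omega$, and
assume that $\int_Bw\to1$ for a ball $B\Subset\Omega$. Then $w$ is a signal
along a subsequence of the parameters.
\end{stmt}

\pf
For large $\tau$, $w$ is positive and continuous. Set
$\psi_\tau=-\tau^{-1}\log w$. Harnack's inequality holds on balls of radius
$1/\tau$ with a uniform constant. A chain of such balls gives
\[
|\psi_\tau(x)-\psi_\tau(y)|\le C(|x-y|+\tau^{-1})
\]
on each compact subset of $\Omega$. Also $\psi_\tau=O(1/\tau)$ at some point of
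$B$. Hence a subsequence converges locally uniformly to a locally Lipschitz
function $\psi$, which is the arrival time of that subsequence.

Off $S$ we have
$\gamma|\nabla\psi_\tau|^2-\rho=\tau^{-1}\nabla\cdot\gamma\nabla\psi_\tau$.
Thus, for $0\le\chi\in C_0^\infty(\Omega\setminus S)$,
\[
\int\chi(\gamma|\nabla\psi_\tau|^2-\rho)
=\tau^{-1}\int\psi_\tau\nabla\cdot\gamma\nabla\chi\longrightarrow0 .
\]
Weak lower semicontinuity gives $\gamma|\nabla\psi|^2\le\rho$.
\qed

\begin{stmt}{Lemma 6.3.}
If $v\ne0$ is a wave, then $w=\int_0^\infty e^{-\tau t}v\,dt$, with $\tau$
running through all large real numbers, is a signal.
\end{stmt}

\pf
Condition (S1) holds with $r=0$. The arrival time $\psi(x)\in[0,\infty]$ is the
supremum of those $s$ for which $v=0$ in $U\times\,]-\infty,s[$ for some
neighbourhood $U$ of $x$. By the Holmgren--John theorem, on each component of
$\Omega\setminus S$ either $\psi\equiv\infty$, or $\psi$ is $1$-Lipschitz for
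the geodesic distance. The first case would give $v=0$ by Lemma 6.1.

So $\psi$ has finite one-sided limits $\psi_\pm(p)$ at each $p\in S$, and
$\psi(p)$ is the smaller one. Suppose that $\psi_-(p)<s<\psi_+(p)$. Near $p$
and for $t<s$, the wave vanishes on the plus side. It therefore solves the
analytic equation of the minus side in a full neighbourhood of $p$ for $t<s$.
The Holmgren--John theorem gives $\psi_-(p)\ge s$, a contradiction. Hence
$\psi$ is continuous.
\qed

\noindent{\it Proof of Theorem 2.1.}
We have $u_1=u_2$ in $G\times\,]0,T[$.

(a) Here $u_j\ge0$. As in \cite{I2}, define
\[
\hat u_j=\int_0^Te^{-\tau^2t}u_j\,dt .
\]
This function is locally bounded and satisfies
\[
\nabla\cdot\gamma_j\nabla\hat u_j-\tau^2\rho_j\hat u_j
=e^{-\tau^2T}\rho_ju_j(\cdot,T).
\]
Fix a ball $B\Subset G$. Since $f_1\ne0$, Lemma 6.1 shows that $u_1$ does not
vanish identically in $B\times\,]0,T[$. Hence
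\[
I(\tau):=\int_B\hat u_1\,dx\ge ce^{-\tau^2T'}
\]
for some $c>0$ and $T'<T$. Set $w_j=\hat u_j/I(\tau)$. Then (S1) holds and
$w_1=w_2$ in $G$.

Let $R_j\in H_0^1(\Omega)$ solve
$\nabla\cdot\gamma_j\nabla R_j-\tau^2\rho_jR_j=-e^{-\tau^2T}\rho_ju_j(\cdot,T)$.
Then $R_j\ge0$, and $R_j/I(\tau)$ is negligible. Lemma 6.2 applies to
$w_j+R_j/I(\tau)$, and a negligible term does not change the arrival time.
Thus $w_1$ and $w_2$ are signals along a common subsequence. Theorem 2.4 gives
$a_1=a_2$.

(b) Let $U_j$ solve (\ref{heat}) for all $t>0$ with the time independent flux
$h_j$. By its expansion in Neumann eigenfunctions, $U_j$ is analytic in $t>0$
with values in $L^2(\Omega)$ and grows at most linearly. Duhamel's formula
gives $\int_0^tu_j\,ds=g*U_j$. Hence $g*(U_1-U_2)=0$ in $G\times\,]0,T[$. Since
$g\ne0$, Titchmarsh's theorem, applied after pairing with test functions, gives
$U_1=U_2$ in $G$ for small $t$. By analyticity this holds for all $t>0$.

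Therefore the functions $w_j=\tau^2\int_0^\infty e^{-\tau^2t}U_j\,dt$ agree in
$G$. They solve
\[
\nabla\cdot\gamma_j\nabla w_j=\tau^2\rho_jw_j\ \text{ in }\Omega,\qquad
\gamma_j\partial_\nu w_j=h_j\ \text{ on }\partial\Omega .
\]
Let $v_j$ solve the wave equation with zero initial data and flux $t^2h_j$. It
is nonzero, and its eigenfunction expansion shows that it grows at most
polynomially in $H^1(\Omega)$. Its Laplace transform is $2\tau^{-3}w_j$. By
Lemma 6.3 each $w_j$ is a signal, and Theorem 2.4 applies.
\qed

\noindent{\it Proof of Theorem 2.2.}
The waves agree in $G\times\R$. Hence $v_2\ne0$, since otherwise $v_1=0$ by
Lemma 6.1. Apply Lemma 6.3 and Theorem 2.4.
\qed

\noindent{\it Proof of Theorem 2.3.}
By analyticity in $\hat x$ and Rellich's lemma, the two total fields agree
outside $\Omega$ for $k$ in an interval. The outgoing resolvent, as a map from
compactly supported to locally square integrable functions, is holomorphic for
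${\rm Im}\,k>0$ and extends meromorphically across the positive real axis
\cite{SZ}. Hence the total fields also agree outside $\Omega$ at $k=i\tau$,
$\tau>0$. By Lemma 6.1 they agree in $G$.

At $k=i\tau$ the total fields are real and have the form
$w_j=e^{-\tau x\cdot e}+w_j^s$, with $w_j^s\in H^1(\R^n)$. The negative part
$w_j^-$ is at most $|w_j^s|$, so it belongs to $L^2(\R^n)$. Testing the
equation with $\chi^2w_j^-$ gives
\[
\tau^2\int\rho_j\chi^2(w_j^-)^2\le\int\gamma_j|\nabla\chi|^2(w_j^-)^2 .
\]
Letting the cut-off $\chi$ expand to $\R^n$, we obtain $w_j\ge0$. Since
$w_j\ne0$, it is positive. Divide both families by $\int_Bw_1$, where
$B\Subset G$ is a ball. Lemma 6.2 and Theorem 2.4 complete the proof.
\qed

\begin{thebibliography}{99}

\bibitem{A} Agmon, S., {\it Lectures on exponential decay of solutions of
second-order elliptic equations}, Princeton Univ. Press, 1982.

\bibitem{B} Bellout, H., Stability result for the inverse transmissivity
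problem, J. Math. Anal. Appl. {\bf 168} (1992).

\bibitem{CHKU} Caday, P., de Hoop, M. V., Katsnelson, V. and Uhlmann, G.,
Reconstruction of piecewise smooth wave speeds using multiple scattering,
Trans. Amer. Math. Soc. {\bf 372} (2019).

\bibitem{EI} Elayyan, A. and Isakov, V., On uniqueness of recovery of the
discontinuous conductivity coefficient of a parabolic equation, SIAM J. Math.
Anal. {\bf 28} (1997).

\bibitem{FI} Friedman, A. and Isakov, V., On the uniqueness in the inverse
conductivity problem with one measurement, Indiana Univ. Math. J. {\bf 38}
(1989).

\bibitem{H} H\"ormander, L., {\it The analysis of linear partial differential
operators I}, Springer, 1983.

\bibitem{HSV} Hu, G., Salo, M. and Vesalainen, E. V., Shape identification in
inverse medium scattering problems with a single far-field pattern, SIAM J.
Math. Anal. {\bf 48} (2016).

\bibitem{I1} Ikehata, M., Size estimation of inclusion, J. Inverse Ill-Posed
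Probl. {\bf 6} (1998).

\bibitem{I2} Ikehata, M., Travel time and heat equation. One space dimensional
case II, arXiv preprint, November 2006.

\bibitem{IK} Ikehata, M. and Kawashita, M., On the reconstruction of inclusions
in a heat conductive body from dynamical boundary data over a finite time
interval, Inverse Problems {\bf 26} (2010).

\bibitem{J} John, F., On linear partial differential equations with analytic
coefficients. Unique continuation of data, Comm. Pure Appl. Math. {\bf 2}
(1949).

\bibitem{KSS} Kang, H., Seo, J. K. and Sheen, D., The inverse conductivity
problem with one measurement: stability and estimation of size, SIAM J. Math.
Anal. {\bf 28} (1997).

\bibitem{KLLY} Kian, Y., Li, Z., Liu, Y. and Yamamoto, M., The uniqueness of
inverse problems for a fractional equation with a single measurement, Math.
Ann. {\bf 380} (2021).

\bibitem{KV} Kohn, R. V. and Vogelius, M., Determining conductivity by boundary
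measurements II. Interior results, Comm. Pure Appl. Math. {\bf 38} (1985).

\bibitem{ORS} Oksanen, L., Rakesh and Salo, M., Fixed angle inverse scattering
with non-constant velocity, preprint.

\bibitem{O} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem
from one boundary patch, preprint, September 2026, github.com/openai/math.

\bibitem{R} Rakesh, An inverse impedance transmission problem for the wave
equation, Comm. Partial Differential Equations {\bf 18} (1993).

\bibitem{RS} Rakesh and Salo, M., The fixed angle scattering problem and wave
equation inverse problems with two measurements, Inverse Problems {\bf 36}
(2020).

\bibitem{SS} Serov, V. and Sylvester, J., Transmission eigenvalues for
degenerate and singular cases, Inverse Problems {\bf 28} (2012).

\bibitem{SZ} Sj\"ostrand, J. and Zworski, M., Complex scaling and the
distribution of scattering poles, J. Amer. Math. Soc. {\bf 4} (1991).

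\bibitem{V} Varadhan, S. R. S., On the behavior of the fundamental solution of
the heat equation with variable coefficients, Comm. Pure Appl. Math. {\bf 20}
(1967).

\end{thebibliography}

\end{document}
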